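\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm f}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{Ran}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Piezoelectric currents]{Piezoelectric currents without super-adiabatic projectors}
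\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panati, Sparber and Teufel showed that the charge transported in a slowly deformed
periodic insulator obeys the King-Smith and Vanderbilt formula up to $\Or(\e^N)$,
provided the potential is $C^{N+1}$ in time. We give a short proof under the same
hypotheses. The true state is compared directly with the Fermi projector, so that
the adiabatic approximation need not be a projector and can be written in closed
form. One pointwise estimate in the original statement requires $N\ge2$; we show
that it is false for $N=1$.
\end{abstract}

\maketitle

\section{Introduction}

A piezoelectric crystal becomes polarized when it is strained. The electronic part of
this polarization cannot be read off from the dipole moment of a unit cell, because
charge also passes from one cell to the next \cite{Ma}. Following Resta \cite{Re}, one
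defines it as the time integral of the current that flows during the deformation.
King-Smith and Vanderbilt \cite{KSV} evaluated this integral in linear response and
found
\begin{equation}\label{KSV}
\Delta\p=\frac1{(2\pi)^d}\sum_m\int_{\T^*}\D k\,
\big(\mathcal A_m(k,T)-\mathcal A_m(k,0)\big),
\end{equation}
where $\T^*$ is the Brillouin torus and the $\mathcal A_m$ are the Berry connections of
the occupied bands. For a cyclic deformation this is the quantized transport of
Thouless \cite{Th}.

Panati, Sparber and Teufel \cite{PST} derived a gauge invariant form of \eqref{KSV}
from the Schr\"odinger equation. Their theorem allows the occupied bands to cross, and
it excludes power law corrections in the speed of the deformation. The aim of this
paper is a simpler proof of that theorem.

\subsection{Description of the model}

Independent electrons move in $\R^d$ under the Hamiltonian
\[
H(t)=-\tfrac12\Delta+V_\Gamma(x,t),
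\]
where $V_\Gamma(\cdot,t)$ is real and periodic with respect to a fixed lattice $\Gamma$.
The potential changes only during the interval $I=[0,T]$, and a parameter $0<\e\le1$
measures how slowly it does so. Starting from the Fermi projector
$\rho(0)=\1_{(-\infty,E_*]}(H(0))$, the state evolves as
\[
\rho^\e(t)=U^\e(t,0)\,\rho(0)\,U^\e(t,0)^*,\qquad
\I\e\,\partial_tU^\e(t,s)=H(t)\,U^\e(t,s),\quad U^\e(s,s)=\1 .
\]
The current operator is $J^\e=\frac\I\e[H(t),x]=-\frac\I\e\nabla_x$. Bulk expectation
values are computed with the trace per unit volume,
\[
\mathcal T(A)=\lim_{\Lambda\nearrow\R^d}|\Lambda|^{-1}\re\Tr(\1_\Lambda A\1_\Lambda),
\]
the limit being taken along boxes. (This is how $\Tr(\1_\Lambda A)$ is evaluated in
\cite{PST}.) The quantities of interest are the current $\mathcal T(\rho^\e(t)J^\e)$ and
the polarization
\[
\Delta\p^\e=\int_0^T\D t\;\mathcal T(\rho^\e(t)J^\e).
\]

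\subsection{Synopsis}

For a $C^1$ family $Q(k,t)$ of finite rank projectors, not necessarily orthogonal, define
the curvature
\begin{equation}\label{theta}
\Theta[Q]=-\I\,\tr\big(Q\,[\partial_tQ,\nabla_kQ]\big).
\end{equation}
Theorem~\ref{main} states that $\Delta\p^\e$ is, up to $\Or(\e^N)$, the integral of
$-(2\pi)^{-d}\Theta[P]$, where $P(k,t)$ is the instantaneous Fermi projector in
Bloch-Floquet representation.

The proof in \cite{PST} replaces $\rho^\e$ by a super-adiabatic projector. This is
built from Nenciu's nonlinear recursion \cite{Ne}, which yields an approximate
projector that must then be made exact. A second recursion produces an intertwining
unitary, and a global Bloch frame is taken from \cite{Pa}. The simplest argument we
know of is that of Schulz-Baldes and Teufel \cite{ST} for tight-binding models, which
De Nittis and Polo Ojito \cite{DP} extended to unbounded Hamiltonians. It dispenses
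with the unitary and the frame. It still constructs the super-adiabatic projectors, and
it then shows that their integrated curvature does not depend on $\e$. The version in
\cite{DP} uses $N+2$ time derivatives and takes the regularity of the evolved state as
a hypothesis.

We never replace $\rho^\e$ by another projector. The proof has three steps.
\begin{enumerate}
\item The current is exactly the $k$-integral of $-(2\pi)^{-d}\Theta[\rho^\e]$.
\item The operator $G=\rho^\e+P-\1$ conjugates $P$ into $\rho^\e$. Hence the integrals of
$\Theta[\rho^\e]$ and $\Theta[P]$ differ by an explicit boundary term, of size
$\|\rho^\e(T)-P(T)\|$.
\item To estimate this norm, any approximate solution of the \emph{linear} equation
$\I\e\dot\rho=[H,\rho]$ with the right boundary values will do. One is given by
\[
\sum_{n=0}^N\e^n\,\frac\I{2\pi}\oint\D z\;(R\,\I\partial_t)^nR,\qquad R=(H-z)^{-1},
\]
as two commutator identities show.
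\end{enumerate}
Thus there is no nonlinear recursion, no idempotency to verify or restore, and no
homotopy in $\e$. The argument also needs only $N+1$ derivatives.

\begin{remark}
Each ingredient has a precedent. The identity in step (1) is in \cite{ST,DP}, and in the
physics literature in \cite{SIV}. Step (2) is a Chern-Simons formula of the kind applied
to the Hall current by Klein and Seiler \cite{KlSe} and by Marcelli and Monaco
\cite{MM}. The operator $G$ is familiar from the theory of pairs of projections
\cite{ASS}. The idea of obtaining Nenciu's series as a Riesz integral of a formal
resolvent is due to Sj\"ostrand \cite{Sj}, who used pseudodifferential calculus. Our
contribution is to apply step (2) to the true state, which reduces the adiabatic
problem to the linear one in step (3).
\end{remark}

The results are stated in Section~\ref{sres}. Section~\ref{sprel} contains standard
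material on the fibers and their propagators. Step (3) is carried out in
Section~\ref{sexp}, and steps (1) and (2) in Section~\ref{sproof}, which completes the
proof. Section~\ref{ssharp} gives a counterexample that the proof does not use.

\section{Main results}\label{sres}

\begin{assumption}\label{asspot}
Each $V_\Gamma(t)$ is bounded relative to $-\frac12\Delta$, with relative bound less than
$1$. For some integer $N\ge1$ one has
$V_\Gamma\in C^{N+1}(\R,\B(H^2(\R^d),L^2(\R^d)))$, and $\dot V_\Gamma$ vanishes outside $I$.
\end{assumption}

\begin{assumption}\label{assgap}
There is a continuous $E:I\to\R$ with $E(0)=E_*$ and $E(t)\notin\sigma(H(t))$ for all
$t\in I$.
\end{assumption}

Let $P(k,t)$ and $\rho^\e(k,t)$ denote the Bloch-Floquet fibers of
$\1_{(-\infty,E(t)]}(H(t))$ and $\rho^\e(t)$.

\begin{theorem}\label{main}
Under Assumptions \ref{asspot} and \ref{assgap} the following statements hold as
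$\e\to0$, uniformly in $k$ and $t\in I$.
\begin{enumerate}
\item[(a)] There is a $C^1$ family of orthogonal projectors $P^\e_N(k,t)$ with
$\|P^\e_N-P\|=\Or(\e)$ and
\[
\mathcal T(\rho^\e(t)J^\e)=-\frac1{(2\pi)^d}\int_{\T^*}\D k\;\Theta[P^\e_N](k,t)+\Or(\e^N).
\]
For $P^\e_N=\rho^\e$ this holds with no error term.
\item[(b)] If $N\ge2$, then
\[
\mathcal T(\rho^\e(t)J^\e)=-\frac1{(2\pi)^d}\int_{\T^*}\D k\;\Theta[P](k,t)+\Or(\e).
\]
\item[(c)] For every $N\ge1$, the polarization is
\[
\Delta\p^\e=-\frac1{(2\pi)^d}\int_0^T\D t\int_{\T^*}\D k\;\Theta[P](k,t)+\Or(\e^N).
\]
\end{enumerate}
\end{theorem}

These are the three assertions of \cite[Theorem 2.3]{PST}, with one exception: there,
(b) is stated for $N=1$ as well. That case is false, as our second result shows.

\begin{proposition}\label{sharp}
For each $N\ge1$ there is a potential in dimension $d=1$ that satisfies Assumptions
\ref{asspot} and \ref{assgap}, is bounded together with its time derivative, and has
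\[
\limsup_{\e\to0}\ \e^{-N}\,\big|\mathcal T(\rho^\e(T)J^\e)\big|=\infty .
\]
\end{proposition}

\noindent{\bf Remarks}
\begin{enumerate}
\item Since $\partial_tP(k,T)=0$, we have $\Theta[P](k,T)=0$. So
Proposition~\ref{sharp} with $N=1$ contradicts the estimate in (b).
\item One may prefer in (a) a projector that depends only on the time derivatives of
$V_\Gamma$ at time $t$. Remark~\ref{local} supplies one, with error $\Or(\e^{N-1})$. The
lost power comes from the factor $1/\e$ in $J^\e$, and it is unavoidable. Indeed, the
curvature of such a projector, including the one in \cite{PST}, vanishes at $t=T$, so
Proposition~\ref{sharp} rules out $\Or(\e^N)$. For potentials that are smooth in time
the distinction disappears.
\item If $\ran P$ has a smooth equivariant basis of Bloch functions $\varphi_m$, and
$\mathcal A_m=\I\langle\varphi_m,\nabla_k\varphi_m\rangle$, then
$\Theta[P]+\sum_m\partial_t\mathcal A_m$ is the $k$-gradient of a periodic function.
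In that case (c) becomes \eqref{KSV}.
\item The form bound on $\dot V_\Gamma$ assumed in \cite{PST} is not used. The separate
semiclassical result \cite[Theorem 2.4]{PST} is not discussed here.
\end{enumerate}

\section{Technical preliminaries}\label{sprel}

\subsection{The Bloch-Floquet representation}

Let $\Gamma^*$ be the dual lattice and $\T^*=\R^d/\Gamma^*$. Put $\Hf=L^2(\R^d/\Gamma)$
and $\Do=H^2(\R^d/\Gamma)$. We recall the standard facts about the transform
$\psi\mapsto\sum_{\gamma\in\Gamma}\E^{-\I k\cdot(y+\gamma)}\psi(y+\gamma)$; see
\cite[Section XIII.16]{RS}. It decomposes $H(t)$ and $\e J^\e$ into the fibers
\[
H(k,t)=\tfrac12(-\I\nabla_y+k)^2+V_\Gamma(y,t),\qquad \nabla_kH=-\I\nabla_y+k .
\]
Each $H(k,t)$ is self-adjoint on $\Do$, is bounded below, has compact resolvent, and has
spectrum contained in $\sigma(H(t))$. As a map into $\B(\Do,\Hf)$, it is the sum of a
polynomial in $k$ and a $C^{N+1}$ function of $t$.

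A family $A(k)$ is \emph{equivariant} if
$A(k+\gamma^*)=\E^{-\I\gamma^*\cdot y}A(k)\,\E^{\I\gamma^*\cdot y}$ for all
$\gamma^*\in\Gamma^*$. The families $H$, $P$ and $\rho^\e$ are equivariant. Products,
inverses and derivatives inherit this property, and their traces are periodic in $k$.

From now on we drop the superscript $\e$ on $\rho$ and $U$. We fix a component of $k$,
write $\partial$ for the derivative in that direction, and let $\Theta$ and $J^\e$ stand
for the corresponding components. A dot denotes $\partial_t$. Constants are uniform in
$\e$, in $s,t\in I$, and for $k$ in a bounded set. By compactness, the graph norms of
the $H(k,t)$ are uniformly equivalent to the norm of $\Do$. We write
$\X=\B(\Hf,\Do)$, and $\|\cdot\|$ is the operator norm on $\Hf$. For self-adjoint $A\in\X$,
the product $AH$ means the bounded operator $(HA)^*$.

Extend $E$ by constants to $t\in\R$. Near any given $(k,t)$ there is a fixed circle
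$\mathcal C$, centered on the real axis, that avoids the spectrum of $H(k,t)$ and encloses
exactly the part below $E(t)$. Then
\[
P=\frac\I{2\pi}\oint_{\mathcal C}\D z\,R(z),\qquad R(z)=(H(k,t)-z)^{-1}.
\]
As $\X$-valued functions, $R(z)$ and $P$ are smooth in $k$ and $C^{N+1}$ in $t$, with
jointly continuous derivatives. The rank $M$ of $P$ is finite and constant.

\subsection{The propagator and the trace per volume}

We use Kato's existence theorem \cite{Ka53,Ka70} in the following form. A self-adjoint
family $H(t)$ with fixed domain $\Do$, which is $C^1$ in $\B(\Do,\Hf)$, has a unique
unitary propagator $U(t,s)$. For $\psi\in\Do$, the map $(t,s)\mapsto U(t,s)\psi$ is
continuous into $\Do$ and $C^1$ into $\Hf$. Applied to $H(k,t)$, this gives the fibers
$U(k,t,s)$ of the propagator.

\begin{lemma}\label{prop}
One has
\begin{equation}\label{Ubounds}
\|U(k,t,s)\|_{\B(\Do)}\le C,\qquad
\|U(k',t,s)-U(k,t,s)\|_{\B(\Do,\Hf)}\le\frac C\e\,|k'-k| .
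\end{equation}
For fixed $\e$, the family $\rho(k,t)$ is continuous into $\X$ and $C^1$ into $\B(\Hf)$,
and $\I\e\dot\rho=[H,\rho]$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi\in\Do$. Differentiating $\langle U(r,t)\varphi,H(r)U(r,s)\psi\rangle$ and
$U(k',t,r)U(k,r,s)\psi$ in $r$ and integrating back gives
\begin{align}
H(t)U(t,s)\psi&=U(t,s)H(s)\psi+\int_s^t\D r\,U(t,r)\dot V_\Gamma(r)U(r,s)\psi,\label{energy}\\
\big(U(k',t,s)-U(k,t,s)\big)\psi&=\frac1{\I\e}\int_s^t\D r\,U(k',t,r)
\big(H(k',r)-H(k,r)\big)U(k,r,s)\psi.\label{duh}
\end{align}
The first bound in \eqref{Ubounds} follows from \eqref{energy} and Gronwall's lemma. The
second then follows from \eqref{duh}. In particular $U$ is strongly continuous on $\Hf$,
jointly in $(k,t,s)$.

Now \eqref{energy} is a Volterra equation for $(H(t)+\I)U(t,0)\psi$, with the bounded and
strongly continuous kernel $U(t,r)\dot V_\Gamma(r)(H(r)+\I)^{-1}$. Its iteration converges
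uniformly, so $U(k,t,0)\psi$ is continuous in $(k,t)$ with values in $\Do$. By \eqref{duh}
and the Schr\"odinger equation it is then $C^1$ with values in $\Hf$. Finally, write
$\rho=\sum_{m=1}^M|U\varphi_m\rangle\langle U\varphi_m|$, where $\varphi_m(k)$ is a local
smooth orthonormal basis of $\ran P(k,0)$.
\end{proof}

The current is given by the usual formula
\begin{equation}\label{current}
\mathcal T(\rho(t)J^\e)=\frac1{(2\pi)^d\,\e}\int_{\T^*}\D k\;\tr(\rho\,\partial H\,\rho).
\end{equation}
To see this, take a piecewise continuous orthonormal basis $\psi_m(k)$ of $\ran\rho(k,t)$.
Then $\e\1_\Lambda\rho(t)J^\e\1_\Lambda$ is the average over $k$ of the finite rank operators
$\sum_m|\1_\Lambda\E^{\I k\cdot x}\psi_m\rangle\langle\1_\Lambda\E^{\I k\cdot x}\partial H\psi_m|$.
Its trace is therefore the integral over $\Lambda$ of a periodic function, namely the
$k$-average of $\sum_m\psi_m\overline{\partial H\psi_m}$. Divide by $|\Lambda|$ and use
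$|\R^d/\Gamma|\,|\T^*|=(2\pi)^d$.

\section{The adiabatic expansion}\label{sexp}

\begin{lemma}\label{coeff}
There are self-adjoint $\X$-valued families $B_0=P,B_1,\dots,B_N$, independent of $\e$,
with $B_n$ smooth in $k$ and $C^{N+1-n}$ in $t$, such that
\begin{equation}\label{hier}
[H,B_{n+1}]=\I\dot B_n\qquad(0\le n<N).
\end{equation}
For $n\ge1$, $B_n$ vanishes on every time interval on which $V_\Gamma$ is constant. In
particular it vanishes at $t=0$ and $t=T$.
\end{lemma}

\begin{proof}
Work locally, so that $\mathcal C$ is fixed. Regard $R=R(z)$ as a multiplication operator
on smooth $\Do$-valued functions of $t$, and consider the differential operators
\[
S_n(z)=R\;\I\partial_t\;R\;\I\partial_t\cdots\I\partial_t\;R\qquad(n+1\text{ factors }R).
\]
They satisfy
\begin{equation}\label{comm}
[H,S_{n+1}]=[\I\partial_t,S_n],\qquad [S_{n+1},t]=\I\,\partial_zS_n .
\end{equation}
The first identity holds because $H-z$ cancels the first or the last factor $R$. For the
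second, $[\I\partial_t,t]=\I$ replaces each $R\,\I\partial_tR$ in turn by
$\I R^2=\I\,\partial_zR$.

Define
\[
B_n=\frac\I{2\pi}\oint_{\mathcal C}\D z\;S_n(z).
\]
By the second identity in \eqref{comm}, this differential operator commutes with $t$.
Since $[\sum_lA_l\partial_t^l,t]=\sum_llA_l\partial_t^{l-1}$, it has order zero. That is,
$B_n$ is multiplication by an operator $B_n(k,t)$. Integrating the first identity in
\eqref{comm} over $\mathcal C$ now gives \eqref{hier}.

Applying $S_n$ to constant functions shows that $B_n(k,t)$ is a contour integral of
products of $R$ and its time derivatives, of total order $n$. This gives the regularity
and the last assertion. By Cauchy's theorem $B_n$ does not depend on $\mathcal C$, so the
local definitions agree. Finally, $S_n(\bar z)$ is the formal adjoint of $S_n(z)$, so
$B_n$ is self-adjoint.
\end{proof}

\begin{proposition}\label{adia}
Let $B^\e=\sum_{n=0}^N\e^nB_n$. Then $\rho=B^\e-\e^NZ$, where
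\begin{equation}\label{Z}
\|Z\|_\X+\e\|\dot Z\|+\e\|\partial Z\|\le C .
\end{equation}
Consequently
\begin{gather}
\|\rho-P\|=\Or(\e),\qquad\|\rho(k,T)-P(k,T)\|=\Or(\e^N),\label{C0}\\
\|\dot\rho-\dot P\|+\|\partial\rho-\partial P\|=\Or(\e+\e^{N-1}).\label{C1}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{hier} the sum telescopes: $\dot B^\e+\frac\I\e[H,B^\e]=\e^N\dot B_N$. Since
$B^\e=P=\rho$ at $t=0$, Duhamel's formula gives $\rho=B^\e-\e^NZ$ with
\[
Z(t)=\int_0^t\D s\;U(t,s)\,\dot B_N(s)\,U(t,s)^* .
\]
This operator is self-adjoint, and it is $C^1$ in $(k,t)$ because $\rho$ and $B^\e$ are.
The first bound in \eqref{Ubounds} gives $\|Z\|_\X\le C$. Hence
$\dot Z=\dot B_N-\frac\I\e[H,Z]$ is $\Or(1/\e)$. For the $k$-derivative, let
$A=\dot B_N(k,s)$ and let a prime denote evaluation at $k'$. Then
\[
\|U'A'U'^*-UAU^*\|\le\|(U'-U)A'\|+\|A'-A\|+\|(U'-U)A\|\le\frac C\e\,|k'-k|
\]
by the second bound in \eqref{Ubounds}. This proves \eqref{Z}. The estimates \eqref{C0}
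and \eqref{C1} follow, because $B^\e-P$ is $\Or(\e)$ in $C^1$ and vanishes at $t=T$.
\end{proof}

\section{Proof of the main theorem}\label{sproof}

\subsection{Two exact identities}

Both identities rest on one trace formula. Let $Q$ be a finite rank projector, let $b$ be
bounded, and suppose that $X=QX+XQ$. Then $[Q,[Q,X]]=X$, and cyclicity of the trace gives
\begin{equation}\label{tr}
\tr\big(Q\,[X,[b,Q]]\big)=\tr\big([Q,[Q,X]]\,b\big)=\tr(Xb).
\end{equation}
The condition on $X$ holds for any derivative of $Q$, and for any commutator $[a,Q]$.

\begin{lemma}\label{exact}
For all $\e$ and $t$,
\[
\mathcal T(\rho(t)J^\e)=-\frac1{(2\pi)^d}\int_{\T^*}\D k\;\Theta[\rho].
\]
\end{lemma}

\begin{proof}
The operator $b=H\rho+\rho H$ is bounded, and $[b,\rho]=[H,\rho]=\I\e\dot\rho$. By
\eqref{tr},
\[
\e\,\Theta[\rho]=\tr\big(\rho\,[\partial\rho,[b,\rho]]\big)=\tr(\partial\rho\;b)
=\partial\tr(\rho H\rho)-\tr(\rho\,\partial H\,\rho).
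\]
The last step is the product rule. It is justified by Lemma~\ref{prop} and the formula
\[
\rho'H'\rho'-\rho H\rho=(\rho'-\rho)\,H'\rho'+\rho\,(H'-H)\,\rho'+\rho H\,(\rho'-\rho),
\]
whose terms have rank at most $M$. Integrate over $\T^*$, and use \eqref{current} and the
periodicity of $\tr(\rho H\rho)$.
\end{proof}

\begin{lemma}\label{stokes}
Let $G(k,t)$ be an equivariant $C^1$ family of invertible operators on $\Hf$. Then
\[
\I\int_0^T\D t\int_{\T^*}\D k\,\big(\Theta[GPG^{-1}]-\Theta[P]\big)
=\int_{\T^*}\D k\;\tr(PG^{-1}\partial G)\,\Big|_{t=0}^{t=T}.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $G$ for the $C^1$ norm, and mollification in $k$ preserves
equivariance. We may therefore assume that $\partial\dot G$ exists and is continuous. Put
$a=G^{-1}\dot G$ and $b=G^{-1}\partial G$, so that $\dot b-\partial a=[b,a]$. Using
\eqref{tr} three times,
\begin{align*}
\I\,\Theta[GPG^{-1}]&=\tr\big(P\,\big[\dot P+[a,P],\ \partial P+[b,P]\big]\big)\\
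&=\I\,\Theta[P]+\tr(\dot P\,b)-\tr(\partial P\,a)+\tr(P\,[b,a])\\
&=\I\,\Theta[P]+\partial_t\tr(Pb)-\partial\tr(Pa).
\end{align*}
The last term integrates to zero over $\T^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Part (a), with $P_N^\e=\rho$, is Lemma~\ref{exact} together with \eqref{C0}.

The projectors $\rho$ and $P$ and their first derivatives have rank at most $2M$, and they
are uniformly bounded by \eqref{C1}. Hence \eqref{C0} and \eqref{C1} give
$\Theta[\rho]=\Theta[P]+\Or(\e+\e^{N-1})$, which proves (b).

For (c), let $\delta=\rho-P$ and take $\e$ so small that $\|\delta\|\le\frac12$. The
operator $G=\rho+P-\1$ is self-adjoint and satisfies
\[
G^2=\1-\delta^2,\qquad GP=\rho P=\rho G .
\]
Thus $\|G^{-1}\|\le2$ and $\rho=GPG^{-1}$. By Lemmas \ref{exact} and \ref{stokes}, the
error in (c) is a constant times the difference of the values of
$\int\D k\,\tr(PG^{-1}\partial G)$ at $t=T$ and $t=0$.

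From $PG=P\rho$ we get $PG^{-1}-P=-P\delta G^{-1}$. So $PG^{-1}$ lies within $3\|\delta\|$
of both $P$ and $\rho$. Since $\tr(P\,\partial P)=\tr(\rho\,\partial\rho)=0$,
\begin{align*}
\big|\tr(PG^{-1}\partial G)\big|
&=\big|\tr\big((PG^{-1}-P)\,\partial P\big)+\tr\big((PG^{-1}-\rho)\,\partial\rho\big)\big|\\
&\le6M\,\|\delta\|\,\big(\|\partial P\|+\|\partial\rho\|\big).
\end{align*}
This vanishes at $t=0$. At $t=T$ it is $\Or(\e^N)$, by \eqref{C0} and \eqref{C1}. \qed

\begin{remark}\label{local}
A projector that is local in time can be recovered afterwards. For small $\e$ put
$\Pi=\frac\I{2\pi}\oint_{|z-1|=1/2}\D z\,(B^\e-z)^{-1}$. This is an orthogonal projector of
rank $M$, determined by the first $N$ time derivatives of $V_\Gamma$ at time $t$ and by
$V_\Gamma(t)$ itself. The same integral with $\rho$ in place of $B^\e$ returns $\rho$. By
the resolvent identity and \eqref{Z}, $\Pi-\rho$ is $\Or(\e^N)$ and its first derivatives
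are $\Or(\e^{N-1})$. Hence (a) holds for $P_N^\e=\Pi$ with error $\Or(\e^{N-1})$.
\end{remark}

\section{Optimality of the pointwise estimates}\label{ssharp}

It remains to prove Proposition~\ref{sharp}. The idea is to drive the crystal, very
weakly, in resonance with a van Hove singularity.

Take $\Gamma=2\pi\Z$ and $V_\Gamma(x,t)=\cos x+f(t)W(x)$, where $W(x)=-\sin x$ and $f$ is
supported in $I$. Let $H_0(k)$ be the fiber for $f=0$, with eigenvalues $E_m(k)$ and
eigenvectors $u_m(k)$, $m\ge0$. By Ince's theorem \cite{In} all gaps of this Mathieu
operator are open, so every $E_m(0)$ is simple. Put $E_*$ in the first gap and let
$P_0=|u_0\rangle\langle u_0|$. Assumption~\ref{assgap} holds once $\sup|f|$ is small.

Write $v=-\I\partial_y+k$ and $\alpha_\tau(A)=\E^{-\I\tau H_0}A\,\E^{\I\tau H_0}$. Since
$\int\D k\,\tr(vP_0)=\int\D k\,E_0'=0$, formula \eqref{current} and Duhamel's formula give
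\begin{gather}
\e\,\mathcal T(\rho(T)J^\e)=\frac1{2\pi}\int_{\T^*}\D k\;\tr\big(v\,(\rho(T)-P_0)\big),
\label{F}\\
\rho(t)-P_0=\alpha_{(t-s)/\e}\big(\rho(s)-P_0\big)
-\frac\I\e\int_s^t\D r\,f(r)\,\alpha_{(t-r)/\e}\big([W,\rho(r)]\big).\label{pert}
\end{gather}
The maps $\alpha_\tau$ and $[W,\cdot\,]$ are uniformly bounded on $\X$, and
$|\tr(vA)|\le C\|A\|_\X$ for operators $A$ of bounded rank.

\subsection{The linear response kernel}

Let $\omega_m=E_m-E_0$ and $v_m=\langle u_m,vu_0\rangle$. From $W=-\I[H_0,v]$ we obtain
\begin{align*}
K(\tau)&:=\frac1{2\pi\I}\int_{\T^*}\D k\;\tr\big(v\,\alpha_\tau([W,P_0])\big)\\
&=-\frac1\pi\int_{\T^*}\D k\sum_{m\ge1}\omega_m|v_m|^2\cos(\omega_m\tau)
=:-\int\mu(\D\omega)\cos(\omega\tau).
\end{align*}
The measure $\mu$ is positive. It is finite because
$\omega_m|v_m|=|\langle u_m,Wu_0\rangle|$ and $v_m$ are both square summable.

At $k=0$ the function $u_0$ can be chosen real, and it is not constant. So $vu_0$ is
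nonzero and orthogonal to $u_0$, and $v_m(0)\ne0$ for some $m\ge1$. Near $k=0$ the
function $\omega_m$ is smooth and even, whence $\omega_m(k)=\omega_*+\Or(k^2)$. Therefore
$\mu([\omega_*-\eta,\omega_*+\eta])\ge c\sqrt\eta$ for small $\eta>0$.

Choose a real even $\phi\in C_c^\infty(\R)$ with $\hat\phi\ge0$ and $\hat\phi(0)>0$. Choose
a smooth $\chi$ that vanishes for $\tau\le1$ and equals $1$ for $\tau\ge2$. For $L\ge1$ the
functions $g(\tau)=\chi(\tau)\phi(\tau/L)\cos(\omega_*\tau)$ are uniformly bounded in
$C^{N+1}$, while for large $L$
\[
-\int_0^\infty\D\tau\,Kg\ \ge\ \frac L4\int\mu(\D\omega)\,
\hat\phi\big(L(\omega-\omega_*)\big)-C\ \ge\ c\sqrt L-C .
\]
After multiplying by small constants, we obtain real $g_n\in C_c^\infty((0,\infty))$ with
$\|g_n\|_{C^{N+1}}\le2^{-n}$ and $|\int Kg_n|\ge n$.

\subsection{Proof of Proposition~\ref{sharp}}

Let
\[
f=\sum_{n\ge1}f_n,\qquad f_n(t)=\e_n^{N+1}\,g_n\big((T-t)/\e_n\big).
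\]
The numbers $\e_n$ are chosen inductively, with $\e_1<1$ so small that the gap stays open.
Given $f_1,\dots,f_{n-1}$, fix $s_n\in(0,T)$ to the right of their supports and of
$s_{n-1}$. Then take $\e_n\le\e_{n-1}^2$ so small that $f_n$ is supported in $(s_n,T)$. One
more smallness condition is imposed below. The series converges in $C^{N+1}$, with
$\|f\|_{C^{N+1}}\le1$, so Assumption~\ref{asspot} holds. The proof of Lemma~\ref{prop} gives
$\|\rho\|_\X\le C$, uniformly in these choices.

Now set $\e=\e_n$, and let $C_n$ denote constants that do not depend on
$\e_n,\e_{n+1},\dots$. Up to time $s_n$ the evolution is that of the smooth potential
defined by $f_1+\dots+f_{n-1}$, which is constant in time near $s_n$. Lemma~\ref{coeff} and
Proposition~\ref{adia}, applied to it with $N+2$ in place of $N$, give
\[
\|\rho(s_n)-P_0\|_\X\le C_n\,\e^{N+2}.
\]
Moreover,
\[
\frac1\e\int|f_n|\le C_n\,\e^{N+1},\qquad
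\frac1\e\sum_{m>n}\int|f_m|\le T\e^{2N+1}\le T\e^{N+2}.
\]
Thus \eqref{pert} with $s=s_n$ shows that $\|\rho(t)-P_0\|_\X\le C_n\e^{N+1}$ on $[s_n,T]$.
Insert this estimate back into \eqref{pert}, and then use \eqref{F}. The result is
\[
\Big|\,\e\,\mathcal T(\rho(T)J^\e)-\e^{N+1}\int_0^\infty\D\tau\,Kg_n\Big|\le C_n\,\e^{N+2}.
\]
Our last requirement is $C_n\e_n\le1$. Then
$|\mathcal T(\rho^{\e_n}(T)J^{\e_n})|\ge(n-1)\,\e_n^N$ for every $n$. \qed

\end{document}
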